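\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ncrk}{\operatorname{ncrk}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A Deterministic NC Algorithm for Minimum Dijoins and\\ Minimum--Cost $k$--Arc--Connected Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give deterministic parallel algorithms, with polylogarithmic time and polynomially many processors, for finding a minimum--cost $k$--arc--connected orientation of a mixed graph, a minimum dijoin together with a maximum packing of directed cuts, and a minimum feedback arc set of a planar digraph. The costs may be any polynomially bounded integers, and $k$ is part of the input. We express the optimal cost as the order of vanishing of a symbolic determinant and prove that replacing the variables by generic $d\times d$ matrices multiplies this order by exactly $d$. The optimal cost can therefore be read from a noncommutative rank, which was recently shown to be computable in NC.
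\end{abstract}

\section{Introduction}

Making a network strongly connected by changing the directions of its links is one of the classical tasks of combinatorial optimization. It leads to two well-known theorems, that of Lucchesi and Younger \cite{LY} on directed cuts and that of Nash-Williams \cite{NW} on orientations, and it motivated the theory of submodular flows \cite{EG}. Polynomial--time algorithms for the associated optimization problems have existed for more than forty years \cite{Frank81,Frank82,Gabow}, but they proceed by long sequences of augmentations. We ask whether these problems belong to NC, that is, whether they can be solved deterministically in polylogarithmic time by polynomially many processors.

Let $D=(V,A)$ be a weakly connected digraph with nonnegative integer arc weights. If no arc leaves a nonempty proper subset $X$ of $V$, then the arcs entering $X$ form a \emph{dicut} with \emph{shore} $X$. A \emph{$k$--dijoin} is a set of arcs that contains at least $k$ arcs of every dicut, and a \emph{dijoin} is a $1$--dijoin. A \emph{packing} of dicuts, or of cycles, is a list in which no arc occurs more often than its weight. The Lucchesi--Younger theorem states that the minimum weight of a dijoin equals the maximum size of a packing of dicuts. Planar duality turns dijoins into \emph{feedback arc sets}, which are the arc sets meeting every directed cycle. A \emph{mixed graph} has both arcs and undirected edges. An orientation of its edges is \emph{$k$--arc--connected} if at least $k$ arcs leave every nonempty proper set of vertices in the resulting digraph.

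We treat these problems in a common model. Let $V$ be a set of size $n\geq2$, and partition the coordinates of $E=\Q^{N}$ into blocks, so that $E=\bigoplus_{v\in V}E_{v}$. For $X\subseteq V$ put $E_{X}=\bigoplus_{v\in X}E_{v}$, and for $y\in\R^{V}$ put $y(X)=\sum_{v\in X}y(v)$. Let $K$ be an $N\times\ell$ integer matrix with independent columns and column space $L$. The function
\[
\rho(X)=\dim E_{X}-\dim(L\cap E_{X})
\]
is the dimension of the image of $E_{X}$ in $E/L$, so it is submodular. For an integer $k\geq1$ define
\[
P=\left\{ y\in\R^{V}:\ y(V)=\rho(V),\ \ y(X)\leq\rho(X)-k\ \text{ for }\emptyset\neq X\subsetneq V\right\} .
\]
We are also given a loopless multigraph $G=(V,F)$, an \emph{offset} $b\in\Z^{V}$, and an integer cost $c(f,v)$ for making the end $v$ the head of the edge $f$. An orientation $O$ of $G$ with in-degree vector $\deg_{O}$ is \emph{feasible} if $\deg_{O}+b\in P$. The \emph{orientation problem} asks for a feasible orientation of minimum total cost. Throughout, $k$ and all offsets, costs and weights are written in unary.

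\begin{thm}\label{thm:main}
There is an NC algorithm that decides whether a feasible orientation exists and, if so, finds one of minimum cost.
\end{thm}

\begin{cor}\label{cor:main}
Each of the following can be found in NC whenever it exists:
\begin{enumerate}
\item a minimum--cost $k$--arc--connected orientation of a mixed graph;
\item a minimum--weight $k$--dijoin, and a maximum packing of dicuts, in a digraph;
\item a minimum--weight feedback arc set, and a maximum packing of directed cycles, in a planar digraph.
\end{enumerate}
\end{cor}

We know of no earlier deterministic NC algorithm for these problems, even for dijoins with unit weights. Parallel algorithms are known for several related tasks. A strongly connected orientation without costs \cite{Atallah} and a minimum--cost arborescence \cite{Lovasz85} can be found in NC, and Ramachandran \cite{Ramachandran} treated feedback sets of reducible flow graphs. Randomized parallel algorithms exist for linear matroid intersection \cite{NSV} and for minimizing linearly representable submodular functions \cite{GR}. The closest work is that of Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT}, who placed bipartite matching, weighted linear matroid intersection and noncommutative rank in NC. Our algorithm calls their rank algorithm as a subroutine.

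Frank and Tardos \cite{FT84} reduced dijoins and orientations to matroid intersection, but one of their two matroids is defined by exponentially many inequalities, and the intersection algorithm of \cite{CGGRT} needs an explicit matrix. The polytope $P$ arises from $\rho$ by two Dilworth truncations \cite{Fujishige,FT88}, and Lov\'asz \cite{Lovasz77} showed that such a truncation can be realized with a generic hyperplane. The coordinates of this hyperplane occur in many places of the resulting matrix, and the deterministic method of Raz and Wigderson \cite{RW} for matrices of this kind relies on sequential submodular optimization. We avoid choosing the generic parameters altogether. Instead we arrange them in a matrix for which every inequality of $P$ follows from a dimension count that remains valid when the parameters do not commute.

Section \ref{sec:tools} collects the known results that we use. Section \ref{sec:algorithm} constructs the matrix and proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.

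\section{Bases, submodular flows and noncommutative rank}\label{sec:tools}

For $a\in E$ let $a_{v}\in E_{v}$ be its component in block $v$, regarded as a vector of $E$. We use the standard bilinear form $\langle\cdot,\cdot\rangle$ on $E$, and we write $\e_{v}$ for the unit vectors of $\Z^{V}$.

Let $L$ be any subspace of $E$, with $\rho$ defined from $L$ as above. Call $y\in\Z^{V}$ a \emph{base} of $L$ if there are subspaces $B_{v}\subseteq E_{v}$ with $\dim B_{v}=y(v)$ and $E=L\oplus\bigoplus_{v}B_{v}$. By Rado's theorem on independent transversals \cite{Rado}, $y$ is a base of $L$ if and only if
\begin{equation}
y(V)=\rho(V)\quad\text{and}\quad y(X)\leq\rho(X)\ \text{ for all }X\subseteq V.\label{eq:rado}
\end{equation}
In particular, an integer vector that is a convex combination of bases is a base. Taking orthogonal complements shows that
\begin{equation}
y\text{ is a base of }L\iff(\dim E_{v}-y(v))_{v\in V}\text{ is a base of }L^{\perp}.\label{eq:dual}
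\end{equation}

Next consider an instance of the orientation problem. A \emph{fractional orientation} splits each edge between its two ends, and its in-degrees, cost and feasibility are defined linearly. For $x\in\Z^{V}$ let $\mu(x)$ be the optimal cost when the offset $b$ is replaced by $b+x$, with $\mu(x)=\infty$ if there is no feasible orientation. We write $\OPT=\mu(0)$.

\begin{thm}\label{thm:flows}
The following hold.
\begin{enumerate}
\item Every feasible fractional orientation is a convex combination of feasible orientations.
\item If $P$ is nonempty, it is an integral base polytope. Hence a point $y\in P$ maximizes $\pi\cdot y$ over $P$ if and only if it maximizes $y(\{v:\pi(v)\geq j\})$ over $P$ for every real $j$.
\item Suppose that $\mu(0)<\infty$ and that $\pi\in\R^{V}$ satisfies
\begin{equation}
\pi(u)-\pi(v)\leq\mu(\e_{u}-\e_{v})-\mu(0)\quad\text{for all }u,v\in V.\label{eq:potential}
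\end{equation}
Then $\pi\cdot x\leq\mu(x)-\mu(0)$ for all $x\in\Z^{V}$.
\end{enumerate}
\end{thm}

Part 1 is the theorem of Edmonds and Giles \cite{EG} for the function $\rho-k$, which is submodular on crossing pairs of nonempty proper subsets. Part 2 is Fujishige's theorem \cite{Fujishige} for the same function, followed by the greedy description of the faces of a base polytope. Part 3 is the local optimality criterion for M--convex functions \cite[Chapters 6 and 9]{Murota}. It applies because $\mu$ is, up to translation, the infimal convolution of two M--convex functions: the indicator function of $P\cap\Z^{V}$, and the minimum cost of an integer flow as a function of its boundary.

Finally, a \emph{pencil} is a square matrix $T$ whose entries are affine functions of some variables, with integer coefficients. Its \emph{blow-up} $T^{(d)}$ is obtained by replacing each constant term $a$ by $aI_{d}$ and each variable by its own $d\times d$ matrix of new indeterminates. The \emph{noncommutative rank} of $T$ is $\ncrk T=\sup_{d}\frac{1}{d}\operatorname{rank}T^{(d)}$.

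\begin{thm}\label{thm:ncrank}
Let $T$ be an $s\times s$ pencil.
\begin{enumerate}
\item \textup{(Derksen and Makam \cite{DM})} For every $d\geq s$ we have $\operatorname{rank}T^{(d)}=d\,\ncrk T$.
\item \textup{(Chatterjee et al.\ \cite{CGGRT})} The number $\ncrk T$ can be computed in NC.
\end{enumerate}
\end{thm}

The noncommutative rank can exceed the ordinary rank, as it does for the Tutte matrix of a triangle. A determinant that solves a problem over commuting variables is therefore not enough for our purpose, and we have to control all of its blow-ups.

\section{An algorithm for the orientation problem}\label{sec:algorithm}

We first compute $\OPT$. For this task we may simplify the instance. If $b(v)<0$, we add $-b(v)$ coordinates to $E_{v}$ and the corresponding zero rows to $K$, which translates $P$ by $-b(v)\e_{v}$. If $b(v)>0$, we add $b(v)$ loops of cost zero at $v$, each with the single end $v$. We may then take $b=0$. By adding a constant to the costs of each edge we make all costs nonnegative.

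Let $m=|F|$. Every $y\in P$ satisfies $y(v)=\rho(V)-y(V\setminus\{v\})\geq k$ for all $v$. So the instance is infeasible unless
\[
m=\rho(V)=N-\ell\quad\text{and}\quad m\geq kn,
\]
and we assume both conditions.

\textbf{The auxiliary matrices:} Fix a root $r\in V$. Let $K_{v}$ be the matrix $K$ with all rows outside block $v$ set to zero, so that $K=\sum_{v}K_{v}$. Let $Z$ be an $\ell\times k$ matrix of variables and let $Y$ be an $N\times(m-k(n-1))$ matrix of variables. Form the $N\times N$ matrix
\[
C=\left[\begin{array}{ccc}
K & (K_{v}Z)_{v\neq r} & Y\end{array}\right].
\]
Let $S$ be the $k\times N$ matrix that selects the last $k$ coordinates of a vector. When $C$ is invertible put $H=SC^{-1}$. Since $Y$ has at least $k$ columns, the identity $HC=S$ gives
\begin{equation}
HK=0\qquad\text{and}\qquad HK_{v}Z=0\quad\text{for }v\neq r.\label{eq:H}
\end{equation}

\textbf{The linear system:} For every edge $f$ and every end $v$ of $f$, let $g_{f,v}$ be a column of length $N$ with new variables in block $v$ and zeros elsewhere. With one more indeterminate $t$, put
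\[
g_{f}(t)=\sum_{v\text{ an end of }f}t^{c(f,v)}g_{f,v}.
\]
The unknowns of our system are a vector $z$ of length $\ell$, a vector $\alpha_{v}$ of length $k$ for each $v\neq r$, and a scalar $\beta_{f}$ for each edge $f$. The equations are
\begin{align}
Kz+\sum_{v\neq r}K_{v}Z\alpha_{v}+\sum_{f\in F}g_{f}(t)\beta_{f} & =0,\label{eq:sys1}\\
HK_{v}z & =0\qquad(v\neq r).\label{eq:sys2}
\end{align}
There are $N+k(n-1)$ equations and equally many unknowns. Let $M(t)$ be the coefficient matrix.

The entries of $H$ are not affine in the variables. To remedy this, introduce an unknown vector $p_{v}$ of length $N$ for every $v\in V$, including the root, and replace \eqref{eq:sys2} by
\[
Cp_{v}-K_{v}z=0\quad(v\in V),\qquad Sp_{v}=0\quad(v\neq r).
\]
The new coefficient matrix $\widehat{M}(t)$ is square of order $s=(n+1)N+k(n-1)$, and the coefficient of each power of $t$ in it is a pencil. If $C$ is singular, then so is $\widehat{M}(t)$, since we may choose $p_{r}$ in the kernel of $C$ and set all other unknowns to zero. If $C$ is invertible, then eliminating the vectors $p_{v}$ gives
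\begin{equation}
\det\widehat{M}(t)=\pm(\det C)^{n}\det M(t).\label{eq:schur}
\end{equation}

In a blow-up $\widehat{M}^{(d)}(t)$ the indeterminate $t$ remains a scalar. The \emph{order} of a polynomial in $t$ is the least exponent that occurs in it, and the zero polynomial has order $\infty$. Our aim is to establish:
\begin{itemize}
\item Property ($*$): for every $d\geq1$, the order of $\det\widehat{M}^{(d)}(t)$ is $d\cdot\OPT$.
\end{itemize}

We begin with the lower bound on the order. The blow-up is a system of the same form as the original, over the field generated by the new indeterminates. In it $K$ and $S$ are replaced by $K\otimes I_{d}$ and $S\otimes I_{d}$, each $\alpha_{v}$ has length $kd$, and each edge contributes $d$ columns. We write $E_{X}^{(d)}$ for the enlarged blocks. We may assume that $C^{(d)}$ is invertible, as the determinant vanishes otherwise. Then \eqref{eq:H} and \eqref{eq:schur} hold for the blown-up matrices, which we denote by the same letters, and $H$ has $kd$ rows.

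Expand $\det M(t)$ by linearity in each of the $dm$ edge columns. A term of the expansion chooses an end for each of the $d$ copies of each edge. Thus it describes a fractional orientation, and its power of $t$ is $d$ times the cost of this fractional orientation. Let $y$ be the in-degree vector. The coefficient of the term is the determinant of the system \eqref{eq:sys1}--\eqref{eq:sys2} in which exactly $d\,y(v)$ of the edge columns lie in block $v$ and have been assigned to $v$.

Suppose that this determinant is nonzero. Then the linear map $\Psi$ from the unknowns to the left sides of \eqref{eq:sys1}--\eqref{eq:sys2} is injective. We claim that $y\in P$. Clearly $y(V)=m=\rho(V)$. Fix a nonempty proper subset $X$ of $V$ and put
\[
W=\{z:Kz\in E_{X}^{(d)}\},\qquad\dim W=d\,(\dim E_{X}-\rho(X)).
\]
We apply $\Psi$ to a suitable subspace of the unknowns. The choice depends on which of two cases occurs:
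\begin{enumerate}
\item The root $r$ does not belong to $X$.
\item The root $r$ belongs to $X$.
\end{enumerate}

\subsection*{Analysis of Case 1}

Let $z$ range over $W$. Let the vectors $\alpha_{v}$ with $v\in X$ and the coefficients of the edge columns assigned to $X$ be arbitrary, and set all other unknowns to zero. This is a subspace of dimension
\begin{equation}
d\,\bigl(\dim E_{X}-\rho(X)+k|X|+y(X)\bigr).\label{eq:domain}
\end{equation}
On this subspace the left side of \eqref{eq:sys1} lies in $E_{X}^{(d)}$. For $v\notin X$ we have $K_{v}z=0$, so the left side of \eqref{eq:sys2} vanishes. By \eqref{eq:H}, the remaining left sides of \eqref{eq:sys2} satisfy
\[
\sum_{v\in X}HK_{v}z=HKz=0.
\]
Hence the image under $\Psi$ has dimension at most
\begin{equation}
d\,\bigl(\dim E_{X}+k(|X|-1)\bigr).\label{eq:image}
\end{equation}
Since $\Psi$ is injective, \eqref{eq:domain} is at most \eqref{eq:image}. This says that $y(X)\leq\rho(X)-k$.

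\subsection*{Analysis of Case 2}

For $z_{0}\in W$ and an arbitrary vector $a$ of length $kd$, put
\[
z=z_{0}+Za,\qquad\alpha_{v}=-a\quad\text{for all }v\notin X.
\]
Let the vectors $\alpha_{v}$ with $v\in X\setminus\{r\}$ and the coefficients of the edge columns assigned to $X$ be arbitrary, and set the other edge coefficients to zero. Because $X\neq V$, the unknowns determine $a$ and hence $z_{0}$. So this subspace again has dimension \eqref{eq:domain}.

For $v\notin X$, the component in block $v$ of the left side of \eqref{eq:sys1} is $K_{v}Za-K_{v}Za=0$. For the same $v$ we have $HK_{v}z=HK_{v}Za=0$ by \eqref{eq:H}. Only the $|X|-1$ groups of equations \eqref{eq:sys2} with $v\in X\setminus\{r\}$ remain. The image therefore has dimension at most \eqref{eq:image}, and once more $y(X)\leq\rho(X)-k$.

The two cases show that every nonzero term of the expansion comes from a feasible fractional orientation. By part 1 of Theorem \ref{thm:flows}, the cost of such an orientation is at least $\OPT$, and none exists if $\OPT=\infty$. Since $C$ does not involve $t$, the order of $\det\widehat{M}^{(d)}(t)$ is at least $d\cdot\OPT$.

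\subsection*{The existence of a nonsingular substitution}

For the opposite inequality it will suffice to substitute rational numbers for the variables. Let $\chi\in\Z^{V}$ be the indicator vector of $V\setminus\{r\}$. The next lemma is a rooted and dualized form of Lov\'asz's theorem on generic hyperplanes \cite{Lovasz77}. We include a proof of the form that we need. In both lemmas of this subsection $L$ is an arbitrary subspace of $E$.

\begin{lem}\label{lem:one}
Suppose that $y+\e_{r}-\e_{v}$ is a base of $L$ for every $v\in V$. Then for all $u\in L$ outside the zero set of some nonzero polynomial on $L$, the space $L'=L+\sum_{v\neq r}\Q u_{v}$ has dimension $\dim L+n-1$ and has $y-\chi$ as a base.
\end{lem}

\begin{proof}
Put $x=y-\chi$. Bases are nonnegative, so $x\geq0$. The base $y+\e_{r}-\e_{v}$ is obtained from $x$ by adding one in every coordinate except $v$. Hence we can choose $x(w)$ vectors in each $E_{w}$ with the following property for a given $v$: after one further vector is added in each block other than $v$, the vectors form a basis of $E$ modulo $L$. This property holds on a nonempty Zariski open set of choices, so one choice works for all $v$. Let $B=\bigoplus_{w}B_{w}$ be the span of the chosen vectors and put $\Phi=(L+B)^{\perp}$. Then $\dim B_{w}=x(w)$, $L\cap B=0$ and $\dim\Phi=n-1$. Moreover
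\begin{equation}
\dim(\Phi\cap E_{X})\leq|X|-1\quad\text{for every nonempty }X\subseteq V.\label{eq:Phi}
\end{equation}
Indeed, pick $v\in X$ and the further vectors for this $v$. A vector of $\Phi\cap E_{X}$ that is orthogonal to the $|X|-1$ further vectors in the blocks of $X\setminus\{v\}$ is orthogonal to all of $E$.

Let $a^{1},\ldots,a^{q}$ be a basis of $L$, let $\F=\Q(\xi_{1},\ldots,\xi_{q})$, and let $u=\sum_{i}\xi_{i}a^{i}$. We claim that no nonzero $\phi\in\Phi\otimes\F$ satisfies $\langle\phi_{v},u\rangle=0$ for all $v\neq r$. Suppose otherwise, and choose such a $\phi$ for which $X=\{v:\phi_{v}\neq0\}$ is minimal. Since $\langle\phi,u\rangle=0$, the equation $\langle\phi_{v},u\rangle=0$ also holds for $v=r$.

Consider the matrix $\Delta$ with entries $\langle\phi_{v},a^{i}\rangle$, whose rows are indexed by $v\in X$. Let $(\lambda_{v})_{v\in X}$ be a linear relation among its rows. Then $\phi'=\sum_{v}\lambda_{v}\phi_{v}$ is orthogonal to $L$. It is also orthogonal to $B$, because every $\phi_{v}$ is. So $\phi'$ lies in $\Phi\otimes\F$, and it satisfies the same equations as $\phi$. For $w\in X$ the vector $\phi'-\lambda_{w}\phi$ has smaller support than $\phi$ and must be zero. Thus all $\lambda_{v}$ are equal, and $\operatorname{rank}\Delta\geq|X|-1$.

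Differentiating $\langle\phi_{v},u\rangle=0$ with respect to $\xi_{i}$ gives
\[
\langle\phi_{v},a^{i}\rangle=-\langle(\partial\phi/\partial\xi_{i})_{v},u\rangle\qquad(v\in X).
\]
The space $\Phi\cap E_{X}$ is defined over $\Q$, so $\partial\phi/\partial\xi_{i}$ lies in $(\Phi\cap E_{X})\otimes\F$. Consider the map $\psi\mapsto(\langle\psi_{v},u\rangle)_{v\in X}$ on this space. Its image contains all columns of $\Delta$, and its kernel contains $\phi$. Therefore $\dim(\Phi\cap E_{X})\geq|X|$, which contradicts \eqref{eq:Phi} and proves the claim.

By the claim, the determinant of the map $\phi\mapsto(\langle\phi,u_{v}\rangle)_{v\neq r}$ on $\Phi$ is a nonzero polynomial in the $\xi_{i}$. At every rational point where it does not vanish, the vectors $u_{v}$ with $v\neq r$ form a basis of $E$ modulo $L+B$. Then $L'$ has the stated dimension and $E=L'\oplus B$.
\end{proof}

\begin{lem}\label{lem:many}
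Let $j\geq0$, and let $\mathcal{Y}\subseteq\Z^{V}$ be a nonempty finite set such that $y+j(\e_{r}-\e_{v})$ is a base of $L$ for all $y\in\mathcal{Y}$ and $v\in V$. Then there are $u^{1},\ldots,u^{j}\in L$ such that the space
\[
L+\sum_{i=1}^{j}\sum_{v\neq r}\Q u_{v}^{i}
\]
has dimension $\dim L+j(n-1)$ and has $y-j\chi$ as a base for every $y\in\mathcal{Y}$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For $y\in\mathcal{Y}$ and $v,w\in V$, the integer vector $y+(j-1)(\e_{r}-\e_{w})+(\e_{r}-\e_{v})$ is a convex combination of $y+j(\e_{r}-\e_{w})$ and $y+j(\e_{r}-\e_{v})$, so it is a base of $L$. Hence Lemma \ref{lem:one} applies to each of the finitely many vectors $y+(j-1)(\e_{r}-\e_{w})$, and a single $u^{1}\in L$ serves for all of them.

The resulting space $L'$ has $y-\chi+(j-1)(\e_{r}-\e_{w})$ as a base for all $y$ and $w$. The induction hypothesis, applied to $L'$ and $\mathcal{Y}-\chi$, gives $u^{2},\ldots,u^{j}\in L'$. Subtracting a linear combination of the vectors $u_{v}^{1}$, $v\neq r$, moves each of these into $L$ and does not change the final space.
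\end{proof}

Now return to the column space $L$ of $K$. Suppose that $\OPT<\infty$, and let $y\in P$ be the in-degree vector of an optimal orientation $O$. By \eqref{eq:rado} and the definition of $P$, the vector $y+k(\e_{w}-\e_{v})$ is a base of $L$ for all $v,w\in V$. Apply Lemma \ref{lem:many} with $j=k$ and $\mathcal{Y}=\{y+k(\e_{w}-\e_{r}):w\in V\}$, and choose $Z$ so that the columns of $KZ$ are $u^{1},\ldots,u^{k}$. Then the columns of $K$ and of the matrices $K_{v}Z$, $v\neq r$, are independent. Their span $L_{1}$ has $y-k\chi+k(\e_{w}-\e_{r})$ as a base for every $w$.

Put $y^{*}=(\dim E_{v})_{v\in V}-y+k\chi$. By \eqref{eq:dual}, the vector $y^{*}+k(\e_{r}-\e_{w})$ is a base of $L_{1}^{\perp}$ for every $w$. A second application of Lemma \ref{lem:many}, to $L_{1}^{\perp}$ and $\mathcal{Y}=\{y^{*}\}$, gives $h^{1},\ldots,h^{k}\in L_{1}^{\perp}$ such that $y^{*}-k\chi$ is a base of $L_{1}^{\perp}+\sum_{i}\sum_{v\neq r}\Q h_{v}^{i}$. The statement about dimensions shows that the $h^{i}$ are independent. Let $H$ be the matrix with rows $h^{1},\ldots,h^{k}$. Using \eqref{eq:dual} again, we see that $y$ is a base of
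\[
L_{2}=\{a\in L_{1}:\ Ha_{v}=0\text{ for all }v\neq r\}.
\]

Extend the $h^{i}$ to a basis of $L_{1}^{\perp}$ in which they come last, and let $Y$ be a right inverse of the matrix whose rows are this basis. Then $C$ is invertible and $HC=S$, so $H$ agrees with its earlier definition. Since $y$ is a base of $L_{2}$, we can choose a vector $g_{f,v}\in E_{v}$ for each edge $f$ with head $v$ in $O$ so that these $m$ vectors form a basis of $E$ modulo $L_{2}$. We set $g_{f,v}=0$ when $v$ is not the head of $f$.

Consider a solution of \eqref{eq:sys1}--\eqref{eq:sys2} at $t=1$, and put $a=Kz+\sum_{v\neq r}K_{v}Z\alpha_{v}\in L_{1}$. For $v\neq r$ we have $Ha_{v}=HK_{v}z+HK_{v}Z\alpha_{v}=0$, so $a\in L_{2}$. Equation \eqref{eq:sys1} now forces every $\beta_{f}$ to be zero. Then $a=0$, and so $z$ and all $\alpha_{v}$ vanish. Thus $M(1)$ is nonsingular, and by \eqref{eq:schur} our substitution makes $\det\widehat{M}(t)$ a nonzero multiple of $t^{\OPT}$.

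If we substitute the same numbers times $I_{d}$ into the blow-up, its determinant becomes a nonzero multiple of $t^{d\cdot\OPT}$. The coefficient of $t^{d\cdot\OPT}$ in $\det\widehat{M}^{(d)}(t)$ is therefore nonzero. This completes the proof of Property ($*$).

\subsection*{A deterministic algorithm for the optimal cost}

We convert the order of the determinant into a rank by a block Toeplitz expansion. This is a standard device, which Oki \cite{Oki} used for determinants over skew fields. Write $\widehat{M}(t)=\sum_{i}\widehat{M}_{i}t^{i}$. For $j\geq1$ let $T_{j}$ be the pencil with $j\times j$ blocks whose block in position $(i,i')$ is $\widehat{M}_{i-i'}$ for $i\geq i'$ and zero otherwise. It represents multiplication by $\widehat{M}(t)$ modulo $t^{j}$. Put
\[
\nu_{0}=0,\qquad\nu_{j}=js-\ncrk T_{j},\qquad R=1+\sum_{f\in F}\max_{v}c(f,v).
\]

For the analysis fix $d\geq Rs$. Let $\gamma_{1},\ldots,\gamma_{sd}\in\{0,1,\ldots,\infty\}$ be the exponents in the Smith normal form of $\widehat{M}^{(d)}(t)$ over the ring of power series in $t$. The kernel of $T_{j}^{(d)}$ has dimension $\sum_{i}\min(\gamma_{i},j)$. Part 1 of Theorem \ref{thm:ncrank} therefore gives
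\[
d\,\nu_{j}=\sum_{i}\min(\gamma_{i},j)\qquad(0\leq j\leq R).
\]
In particular, the number of exponents that are at least $R$ equals $d(\nu_{R}-\nu_{R-1})$, which is a multiple of $d$.

By Property ($*$) we have $\sum_{i}\gamma_{i}=d\cdot\OPT$. If the instance is feasible, this sum is less than $dR$. Then fewer than $d$ exponents reach $R$, so none does, and $\nu_{R}=\OPT$. If the instance is infeasible, some exponent is infinite. Then at least $d$ exponents reach $R$, and $\nu_{R}\geq R$.

The pencil $T_{R}$ has polynomial size and can be written down directly from the input. By part 2 of Theorem \ref{thm:ncrank}, we can decide feasibility and compute $\OPT$ in NC.

\subsection*{Finding an optimal orientation}

We return to the original instance, with a loopless graph on $m$ edges and an arbitrary offset, and assume that it is feasible. We shrink the set of optimal orientations in $O(\log m)$ rounds by the girth--doubling method of Fenner, Gurjar and Thierauf \cite{FGT}. The adaptive use of that method follows Goldwasser and Grossman \cite{GG} and the reduction from search to decision of Ghosh, Gurjar and Raj \cite{GGR}.

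\textbf{Potentials:} For any unary costs $c$, the preceding algorithm computes all values $\mu(\e_{u}-\e_{v})$ in parallel. The difference constraints \eqref{eq:potential} have no negative cycle. Otherwise, the average of optimal orientations for the offsets along that cycle would be a feasible fractional orientation of cost less than $\mu(0)$, contrary to part 1 of Theorem \ref{thm:flows}. So a parallel shortest--path computation finds an integer solution $\pi$ of \eqref{eq:potential}. By part 3 of Theorem \ref{thm:flows}, every orientation $O$ and every $y\in P\cap\Z^{V}$ satisfy
\[
\bigl(c(O)+\pi\cdot\deg_{O}\bigr)-\pi\cdot y+\pi\cdot b\geq\mu(0).
\]
For $y=\deg_{O}+b$ the left side is $c(O)$, so the bound is attained. Since $O$ and $y$ vary independently, a feasible orientation $O$ is optimal if and only if
\begin{enumerate}
\item the head $v$ of each edge $f$ minimizes $c(f,v)+\pi(v)$ among the ends of $f$, and
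\item the vector $\deg_{O}+b$ maximizes $\pi\cdot y$ over $P$.
\end{enumerate}

\textbf{Refinement step:} We maintain a function $\theta:V\to\{1,\ldots,n\}$, a set $F_{0}\subseteq F$ of \emph{free} edges, and a prescribed head for every other edge. These data describe the set $\mathcal{O}$ of feasible orientations that use the prescribed heads and for which $\deg_{O}+b$ maximizes $\theta\cdot y$ over $P$. The set $\mathcal{O}$ will always be nonempty. Initially $\theta$ is constant and $F_{0}=F$.

Define $\tau(f,v)=1-\theta(v)$ if $f$ has a prescribed head different from $v$, and $\tau(f,v)=-\theta(v)$ otherwise. Then $\mathcal{O}$ is exactly the set of feasible orientations of minimum $\tau$--cost. To \emph{refine by} integer costs $w$, put
\[
c'=w+\Lambda\tau,\qquad\Lambda=1+2\sum_{f}\max_{v}|w(f,v)|,
\]
and compute a potential $\pi$ for $c'$. The optimal orientations for $c'$ are the members of $\mathcal{O}$ of minimum $w$--cost. For each free edge whose ends have different values of $c'(f,v)+\pi(v)$, prescribe the end with the smaller value as its head. Replace $\theta(v)$ by the rank of the pair $(\theta(v),\pi(v))$ among the distinct such pairs in lexicographic order.

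The new $\theta$ has the same ordered level sets as $\Lambda'\theta+\pi$ for large $\Lambda'$. Some point of $P$ maximizes both the old $\theta$ and $\pi$. By part 2 of Theorem \ref{thm:flows}, the maximizers of the new $\theta$ are therefore the common maximizers of these two. The heads prescribed earlier satisfy condition 1, because the optimal orientations for $c'$ use them. Hence the new data describe exactly the members of $\mathcal{O}$ of minimum $w$--cost. As $\theta$ stays between $1$ and $n$, the costs do not grow from one round to the next.

Let $\Gamma$ be the multigraph obtained from $(V,F_{0})$ by identifying vertices with equal values of $\theta$. Loops and pairs of parallel edges count as cycles. If $f=uv$ is still free after the step, then
\[
w(f,u)-w(f,v)=(\Lambda\theta-\pi)(u)-(\Lambda\theta-\pi)(v)
\]
with the old $\theta$, and $\Lambda\theta-\pi$ is constant on each new class. So the \emph{circulation} of $w$, meaning the sum of the differences $w(f,u)-w(f,v)$ in the direction of traversal, is zero on every cycle of the new graph $\Gamma$.

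\textbf{The rounds:} We first refine by the input costs, so that all members of $\mathcal{O}$ are optimal. Suppose now that $\Gamma$ has no cycle of length at most $g$, starting with $g=0$. A cycle of length at most $2g+1$ can be cut by at most four of its edges into paths of length at most $\lfloor g/2\rfloor$. Each of these paths is determined by its ends, since two different ones would contain a cycle of length at most $g$. Hence there are at most $(2m+1)^{4}$ such cycles.

Number the edges $f_{1},\ldots,f_{m}$, and give one end of $f_{i}$ the cost $2^{i}$ and the other the cost $0$. Every cycle then has a nonzero circulation of absolute value less than $2^{m+1}$. Among the first $(m+1)(2m+1)^{4}+1$ primes there is consequently a prime $p$ that divides the circulation of no cycle of length at most $2g+1$. Let $w_{p}$ be these costs reduced modulo $p$, and refine by $w_{p}$.

A cycle of length at most $2g+1$ in the new $\Gamma$ would be a closed trail in the old $\Gamma$. It is too short to split into two cycles there, so it would be a single cycle with circulation zero, which the choice of $p$ excludes. Thus $g$ can be replaced by $2g+1$. We try all the listed primes in parallel and keep the first one for which the new $\Gamma$ has no cycle of length at most $2g+1$.

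After $\lceil\log_{2}(m+1)\rceil$ rounds $\Gamma$ is a forest. By part 2 of Theorem \ref{thm:flows}, any two members of $\mathcal{O}$ have the same total in-degree on each class of $\theta$. The edges on which they differ therefore form an Eulerian subgraph of $\Gamma$, which must be empty. So $\mathcal{O}$ has a single member. Its edge $f$ has head $v$ exactly when raising $\tau(f,v)$ by one raises the optimal $\tau$--cost, and we test this for all $f$ and $v$ in parallel. This proves Theorem \ref{thm:main}.

\subsection*{Orientations, dijoins and planar digraphs}

It remains to prove Corollary \ref{cor:main}. Loops lie in no cut and may be ignored, and instances with one vertex are trivial.

Given a mixed graph, call its arcs and edges \emph{links}. Let $E_{v}$ have one coordinate for each link at $v$. For each link let $K$ have a column with entries $1$ and $-1$ in the two coordinates of that link. Then $\rho(X)$ is the number of links with at least one end in $X$. Let $G$ consist of the undirected edges, and let $b(v)$ be the number of given arcs entering $v$. For $y=\deg_{O}+b$, the number $y(X)$ counts the links with head in $X$, so $\rho(X)-y(X)$ counts the links leaving $X$. The feasible orientations are thus the $k$--arc--connected ones, which proves part 1.

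Given a digraph $D$ with weights $c$, replace each arc $a$ by $k$ parallel arcs and one undirected edge. This edge costs $0$ in the direction of $a$ and $c(a)$ in the opposite direction. If an arc of $D$ leaves $X$, then at least $k$ of the fixed arcs leave $X$. Otherwise the links leaving $X$ are the reversed edges in the dicut with shore $X$. So an orientation is $k$--arc--connected exactly when its reversed edges form a $k$--dijoin, and part 1 finds a $k$--dijoin of minimum weight.

To obtain a packing of dicuts from a minimum dijoin $J$, we check that Frank's construction by potentials \cite{Frank81} runs in parallel. Call a shore, and its dicut, \emph{tight} if the dicut contains exactly one arc of $J$. Let $X_{u}$ be the intersection of the tight shores containing $u$, with $X_{u}=V$ if there are none. We have $v\notin X_{u}$ if and only if, for some $a\in J$, there is no path from $u$ to $v$ in $D$ together with the reverses of the arcs of $J\setminus\{a\}$. So the sets $X_{u}$ can be computed in NC. Consider the difference constraints
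\begin{align*}
\pi(v)-\pi(u) & \leq c(a) &  & \text{for }a=(u,v)\in A,\text{ with equality if }a\in J,\\
\pi(v)-\pi(u) & \geq0 &  & \text{for }v\in X_{u}.
\end{align*}
By the Lucchesi--Younger theorem there is a packing of $c(J)$ dicuts. All of them are tight, and each $a\in J$ lies in exactly $c(a)$ of them. The number of their shores that contain $v$ is therefore a solution $\pi(v)$. Since the system is solvable, shortest paths give an integer solution $\pi$ of polynomial range in NC.

We claim that the arcs entering each level set $U=\{v:\pi(v)\geq j\}$ split into tight dicuts. Call a set \emph{closed} if no arc leaves it. For a nonempty closed set $X$, let $\eta(X)$ be the number of arcs of $J$ entering $X$, and let $\sigma(X)$ be the number of weak components of $D-X$. The complements of these components are shores, and their dicuts partition the arcs entering $X$. Hence $\eta(X)\geq\sigma(X)$, with equality exactly when all these dicuts are tight. Call $X$ \emph{good} in that case. The set $V$ and all tight shores are good.

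On closed sets $\eta$ is modular. Also $\sigma$ is supermodular on closed sets, because the rank function of the graphic matroid is submodular and no arc joins $X\setminus X'$ and $X'\setminus X$ when both sets are closed. So the union and intersection of two intersecting good sets are good. In particular every $X_{u}$ is good. By the second constraint, $U$ is the union of the sets $X_{u}$ with $u\in U$. The connected components of this family of sets partition $U$ into good sets, and no arc joins two of them because they are closed. This proves the claim, and the dicuts are found by computing connected components.

Take these dicuts for all integers $j$ with $\emptyset\neq U\neq V$. An arc $a=(u,v)$ lies in $\pi(v)-\pi(u)\leq c(a)$ of them. Each of them contains exactly one arc of $J$, so their number is $\sum_{a\in J}c(a)$. The packing is therefore maximum, which proves part 2.

For part 3 we treat each weak component separately. A planar embedding, and hence the dual digraph, can be computed in NC \cite{RR}. Directed cycles correspond to minimal dicuts of the dual, and feedback arc sets correspond to dijoins. A tight dicut is a minimal cut, since otherwise it would split into two dicuts that both meet $J$. Part 2 applied to the dual thus gives a minimum feedback arc set and a maximum packing of directed cycles.

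\end{document}
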